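\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\title[Stanley's conjecture for large sparse graphs]{Stanley's $h$-vector conjecture for large graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that every matroid $h$-vector is a pure $O$-sequence. We prove this for all but finitely many simple $3$-edge-connected graphs in every proper minor-closed class, and for all but finitely many $3$-edge-connected graphs of bounded radius and bounded average degree. We also prove it for all large direct powers of an arbitrary cosimple matroid. The three results are cases of one theorem, whose proof uses no bijection. An entropy inequality on the deletion--contraction tree shows that the $h$-vector has room, at each degree, for a product multicomplex of nearly the right size. We thin these products at random so that each is concentrated near one degree, and assemble copies of them into a pure multicomplex with exactly the required degree sequence.
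\end{abstract}

\maketitle

\section{Introduction}

The $h$-vector $h(M)=(h_0,\dots,h_s)$ of a matroid $M$ of rank $s$ is defined by $T_M(x,1)=\sum_jh_jx^{s-j}$, where $T_M$ is the Tutte polynomial. Stanley showed that it counts the monomials of some order ideal by degree, and proposed the following strengthening \cite{Stanley}.

\begin{conjecture}[Stanley]
For every matroid $M$ there is a finite order ideal of monomials with $h_j$ members of degree $j$ for each $j$, whose maximal members all have one degree. That is, $h(M)$ is a pure $O$-sequence.
\end{conjecture}

Known cases include cographic matroids (Merino \cite{Merino}), lattice path matroids (Schweig \cite{Schweig}), cotransversal matroids (Oh \cite{OhCo}) and paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}). The conjecture is also known in rank at most four and in corank two \cite{HSZ,DLKK,KS}.

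Among graphs, Merino's theorem covers the planar ones. The cycle systems of Corry, Dochtermann, McClain, Perkinson and Yi \cite{Cycle} extend this to graphs without a $K_{3,3}$-minor. A second line of work treats coned, biconed and triconed graphs \cite{Kook,Biconed,Triconed}, all of which have radius at most two. Oh \cite{Oh} gave a common framework for these three classes, the relaxed coparking functions, with the aim of reaching every graph of radius two. The same paper shows that the framework fails on a twelve-vertex graph of radius two with its breadth-first tree.

We extend both lines, to an arbitrary excluded minor and to an arbitrary radius, at the price of a connectivity assumption and finitely many possible exceptions.

\begin{theorem}\label{thm:intro}
Stanley's conjecture holds for all but finitely many members of each of the following families.
\begin{enumerate}[label=(\alph*)]
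\item The simple $3$-edge-connected graphs in a fixed proper minor-closed class.
\item The $3$-edge-connected graphs whose radius and average degree are at most a fixed constant.
\item The direct powers $M\oplus\dots\oplus M$ of a fixed matroid $M$ having a non-loop element that lies in no cocircuit of size at most two.
\end{enumerate}
\end{theorem}

Part (a) applies, for instance, to the $3$-connected graphs on any fixed surface and to those of bounded treewidth. All three parts follow from Theorem~\ref{thm:main}. For sparse $3$-edge-connected graphs, it suffices that a positive proportion of the vertices be ends of chords of short cycles (Theorem~\ref{thm:graphs}). We do not settle the full conjecture, even for graphs.

The idea of attacking the conjecture through the numbers $h_j$, without matching bases to monomials, is due to H\`a, Stokes and Zanello \cite{HSZ}, and economical coverings of monomials are used in \cite{MNRV}. We take from Chari \cite{Chari} the decomposition of $h(M)$ into \emph{ears}, which are shifted products of the polynomials $1+t+\dots+t^{a-1}$. Our last step uses the construction by which Boij, Migliore, Mir\'o-Roig, Nagel and Zanello show that differentiable $O$-sequences are pure \cite{BMMNZ}.

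The argument has three parts. First we look at the ears that dominate a coefficient $h_x$. An entropy inequality replaces them by a product multicomplex, a \emph{model}, which has about the right size in degree $x$ and is not too large in any other degree. Next we thin the models at random into \emph{pieces} whose size, measured against $h$, is concentrated near one degree. The cone spanned by their expected degree sequences contains all vectors close to $h$, outside the low degrees. Finally we take unions of nearly disjoint copies of the pieces. The rounding error is corrected with smaller pieces, in boundedly many rounds, until one additional variable can absorb what is left.

Section~\ref{sec:prelim} fixes notation and states the main theorem. Sections~\ref{sec:models}, \ref{sec:pieces} and~\ref{sec:proof} carry out the three parts. Section~\ref{sec:apps} deduces Theorem~\ref{thm:intro}, and Section~\ref{sec:limits} describes what the method leaves open.

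\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and multicomplexes}

Matroid terminology is that of \cite{Oxley}. A \emph{cycle} of a matroid is a union of circuits. A \emph{multicomplex} is a finite set of monomials closed under division, and it is \emph{pure} if its maximal members have equal degree. For a multicomplex $P$ we write $P_j$ for its number of monomials of degree $j$. For any sequence $g$ we put $g(t)=\sum_j g_jt^j$, and we put $[a]=1+t+\dots+t^{a-1}$.

We use deletion--contraction, the coefficientwise inequality $h(M/e)\le h(M)$, and Macaulay's theorem. One consequence of the latter is that $P_{j+1}\le\frac{k+j}{j+1}P_j$ for a multicomplex in $k$ variables. We also use two deeper results. The sequence $h(M)$ is log-concave \cite{BST}. If $M$ has no coloops, then $(h_j-h_{j-1})_{j\le s/2}$ is the degree sequence of a multicomplex \cite{Swartz}.

\subsection{Towers and slopes}

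Put $H(p)=-p\log p-(1-p)\log(1-p)$ and $\ell(t)=-\log(1-t)$. The function $H(p)/p$ is strictly decreasing. The \emph{tower} $(J,k)$ consists of all monomials of degree at most $J$ in $k$ variables. Its \emph{threshold} and its \emph{size} are
\[
\tau=\frac J{J+k},\qquad S(J,k)=(J+k)H(\tau)=J\,H(\tau)/\tau .
\]
Up to $O(\log(J+k))$, the logarithm of its top coefficient is $S(J,k)$, and the logarithm of its generating function is
\[
m_{J,k}(u)=\inf_{0<p\le u,\ p<1}\bigl(J\log(u/p)+k\ell(p)\bigr)=
\begin{cases}k\ell(u)&u\le\tau,\\ S(J,k)+J\log u&u\ge\tau.\end{cases}
\]
We have $m_{J,k}(u)\ge S(J,k)+J\log u$ for all $u$, and $m_{J,k}/\ell$ is nonincreasing on $(0,1)$. We allow real parameters and round them when a multicomplex is needed.

The \emph{slopes} of a positive log-concave sequence $(g_0,\dots,g_s)$ are the nondecreasing ratios $t_x=g_{x-1}/g_x$. The \emph{depth} of $x$ is $D=s-x$. We put
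\[
q_x=(D+1)t_x,\qquad \varphi_x(t)=\log\frac{g(t)}{g_xt^x}.
\]
If $t_x\le t\le t_{x+1}$, then $g_xt^x$ is the largest term of $g(t)$, so $0\le\varphi_x(t)\le\log(s+1)$. This is how we pass from generating functions to coefficients.

\subsection{The main theorem}

\begin{definition}
A family of matroids is \emph{locally rich} if there are a constant $C$ and a function $A$ with the following property. Each member has no coloops and has $n\le Cs$ elements, where $s$ is its rank. Moreover its ground set $E$ has a subset $X$ with $|X|\ge n/C$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item For each $e\in X$ there is $W_e\subseteq E\setminus X$ with $|W_e|\le C$, such that $e$ lies in the closure of a cycle contained in $W_e$ and $e\notin\cl(E\setminus(W_e\cup e))$.
\item For each $\eps>0$ there is a chain of cycles $\emptyset=Z_0\subseteq\dots\subseteq Z_m=E\setminus X$ in which the differences $Z_i\setminus Z_{i-1}$ of size greater than $A(\eps)$ have total size at most $\eps n$.
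\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
All but finitely many members of a locally rich family satisfy Stanley's conjecture.
\end{theorem}

It suffices to show that every sequence of members with $s\to\infty$ contains one that satisfies the conjecture. We fix such a sequence until the end of Section~\ref{sec:proof}, and write $h=h(M)$. The functions $s^{-1}\log h(t)$ are locally bounded and convex in $\log t$, so we may assume that they converge.

The letter $c$ denotes positive constants that may change from line to line. A term $o_\eps(s)$ is one whose ratio to $s$ tends to zero when first $s\to\infty$ and then $\eps\to0$, and likewise for other parameters. A quantity is \emph{negligible} if it is smaller than every power of $s$.

\section{Ears and models}\label{sec:models}

\subsection{The ear tree}

\begin{lemma}\label{lem:energy}
Let $e\in X$, and let $N$ arise from $M$ by deleting or contracting other elements of $X$. For $t$ bounded away from zero, $p=t\,h(N/e;t)/h(N;t)$ satisfies $c\le p\le1-c$ and $p\le(1-c)t$.
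\end{lemma}

\begin{proof}
By (L1), no element outside $W_e\cup e$ is parallel to $e$ or in series with $e$. Both conditions of (L1) survive the deletion or contraction of such an element. Expanding all these elements therefore writes $h(N)$, $h(N/e)$ and $h(N\setminus e)$ as sums of terms $t^ih(N')$, $t^ih(N'/e)$ and $t^ih(N'\setminus e)$, over the same list of pairs $(i,N')$. Each $N'$ has at most $C+1$ elements.

By (L1) the matroids $N'$, $N'/e$ and $N'\setminus e$ have the same coloops. So $t\,h(N'/e)$ and $h(N'\setminus e)$ have equal degrees and bounded coefficients, and their values are comparable. This gives the first claim, and the second for $t\ge1$. For $t\le1$, note that $h(N')-h(N'/e)$ is nonzero and has nonnegative coefficients.
\end{proof}

Fix $\eps$, put $A=A(\eps)$, and extend the chain of (L2) by adding the elements of $X$ one at a time. The \emph{ear tree} has root $M$. At a node $N$, choose an element from the last difference of the chain that meets $N$. Let $P$ be its series class and $a=|P|$. The children are given by
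\[
h(N)=[a]\,h(N\setminus P)+t^ah(N/P),
\]
the second being omitted when $P$ is a circuit. We call $a$ the \emph{step} of the node. The children have no coloops. The preceding member of the chain is still a cycle of $N$, so $P$ lies inside one difference. Hence on every path the steps greater than $A$ sum to at most $\eps n$, and the first $|X|$ steps equal $1$.

Each leaf contributes an \emph{ear} $t^b\prod_i[a_i]$ of degree $s$, and the ears sum to $h(t)$. Let $\mu_t$ be the probability distribution on leaves proportional to the values of their ears at $t$. At a node $N$ it contracts with probability
\begin{equation}\label{eq:p}
p=t^ah(N/P;t)/h(N;t)\le t^a .
\end{equation}
Letting $t\to\infty$ in Lemma~\ref{lem:energy} shows that $h_s\ge e^{cs}$.

For any distribution $\nu$ on the leaves, let $J_a$ and $r_a$ be the expected numbers of contractions and deletions of step $a$. Let $E_a$ be the expected sum of $H(\pi)$ over the visited nodes of step $a$, where $\pi$ is the conditional probability that $\nu$ contracts there. Then $\sum_aE_a$ is the entropy of $\nu$. Define $k_a$ by $S(J_a,k_a)=E_a$, with $k_a=0$ if $E_a=0$. Concavity of $H$ gives $k_a\le r_a$.

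\begin{lemma}[Entropy inequality]\label{lem:entropy}
For every $\nu$ and every $t>0$,
\[
\log h(t)\ge\sum_a\bigl(r_a\log[a]+m_{J_a,k_a}(t^a)\bigr).
\]
\end{lemma}

\begin{proof}
Along any path, $\log h(t)$ is the sum of $\log(t^a/p)$ over the contractions and of $\log[a]+\ell(p)$ over the deletions. Average over $\nu$ and put $u=t^a$. By \eqref{eq:p}, a node contributes at least $m_{\pi,1-\pi}(u)$ in addition to its share of $r_a\log[a]$. Let $f(u)$ be the expected sum of these functions over the nodes of step $a$. Then $f(u)\ge E_a+J_a\log u$, which is $m_{J_a,k_a}(u)$ from the threshold onwards. The inequality extends below the threshold because $f/\ell$ is nonincreasing.
\end{proof}

The same notation applies to the ordinary deletion--contraction tree that starts with $X$. There every step is $1$ and the leaves are the bases. Since $p\le t$, we have $H(p)\ge pH(t)/t$ for $t<1$. So the entropy of $\mu_t$ is at least $H(t)/t$ times its mean degree. This says precisely that $\log h(t)/\ell(t)$ is nonincreasing. Put
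\[
\kappa=\lim_{t\to0}\ \lim_{s\to\infty}\frac{\log h(t)}{s\,\ell(t)} .
\]

\begin{lemma}\label{lem:gap}
Let $t$ be bounded away from zero. In either tree, let $\nu$ be $\mu_t$ conditioned on an event of probability $e^{-o(s)}$. Then $E_1\ge cs$, and if $t<1$ then $E_1\ge J_1H(t)/t+cs$. Consequently $J_1,k_1\ge cs$, and the threshold of $(J_1,k_1)$ is at most $\min(1,t)-c$. The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
The relative entropy of $\nu$ with respect to $\mu_t$ is $o(s)$. By the chain rule and Pinsker's inequality, the $\nu$-expected sum of $|\pi-p|$ along a path is $o(s)$. So we may replace $\pi$ by $p$. At the first $|X|$ nodes Lemma~\ref{lem:energy} gives $H(p)\ge c$, and $H(p)\ge pH(t)/t+c$ if $t<1$. At the other nodes of step $1$ these inequalities hold with $0$ in place of $c$.
\end{proof}

\subsection{Smaller targets}

To correct rounding errors we need smaller sequences that behave like $h$. Fix small constants $\sigma,\alpha_0>0$, and let $\alpha_0\le\alpha\le1$. Take the slopes of $h$ with indices $s+1-\lceil d/\alpha\rceil$ for $1\le d\le\lfloor\alpha s\rfloor$. Add the slopes of the tower $(J',\sigma J')$, where $J'=s-\lfloor\alpha s\rfloor$. Let $g^\alpha$ be the log-concave sequence with $g^\alpha_0=1$ that has these $s$ slopes. Thus $g^1=h$. Comparing largest terms gives
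\begin{equation}\label{eq:galpha}
\log g^\alpha(t)=\alpha\log h(t)+(1-\alpha)m_{s,\sigma s}(t)+O(\log s)\qquad(s^{-2}\le t\le s^2).
\end{equation}
As $h_s\ge e^{cs}$ and $\sigma$ is small, Macaulay's theorem gives $m_{s,\sigma s}\le\log h+O(\log s)$.

Until Section~\ref{sec:proof} we write $g=g^\alpha$, and $t_x,q_x,\varphi_x$ refer to $g$. All estimates are uniform in $\alpha$. Let $k(x)$ and $\tau(x)$ be the number of variables and the threshold of the tower of degree $x$ and size $\log g_x$.

Splitting the first $x$ slopes according to their origin gives $x=\alpha\hat x+x'+O(1)$. Here $\hat x$ and $x'$ index largest terms, at $t=t_x$, of $h(t)$ and of the added tower. The quantities $\log g_x$ and $\varphi_x$ split accordingly, with error $O(\log s)$.

\begin{lemma}\label{lem:room}
Let $x/s$ be bounded away from zero. Then $t_x\ge c$, $k(x)\ge cs$ and $\tau(x)\le\min(1,t_x)-2c$. Moreover
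\begin{equation}\label{eq:room}
\log g(t)\ge(k(x)+cs)\,\ell(t)-o(s)\qquad(t\le\tau(x)+c),
\end{equation}
and in particular $k(x)\le(\kappa-c)s$.
\end{lemma}

\begin{proof}
The bound on $t_x$ follows from Macaulay's ratio bound. Apply Lemma~\ref{lem:gap} to the ordinary tree, conditioned on degree $\hat x$, and add the contribution of the tower. We obtain $\log g_x\ge cs$, and $\log g_x\ge xH(t_x)/t_x+cs$ when $t_x<1$. This gives the next two claims.

We have $\log g_j-\log g_{j-1}=\log(1/t_j)$, whereas $\partial S/\partial J=\log(1/\tau)$. Hence $k(j-1)\ge k(j)+c$ for $j\ge x/2$. For a small constant $\xi$ put $J=x-\xi s$ and $k=k(x)+c\xi s$. Then $\log g(t)\ge S(J,k)+J\log t$. The right side is $k\ell(t)-O(\xi^2s)$ when $t=\tau(x)+O(\xi)$. This proves \eqref{eq:room} for such $t$. It follows for smaller $t$ from \eqref{eq:galpha} and the monotonicity of $\log h/\ell$ and $m_{s,\sigma s}/\ell$.
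\end{proof}

If an ear has $f$ factors different from $[1]$, its coefficients $b_D$ at depth $D$ satisfy
\begin{equation}\label{eq:ratio}
(f-D)b_D\le(D+1)b_{D+1}\le(f+D)b_D ,
\end{equation}
by double counting in a product of $f$ chains. In particular $q_x=O(s)$ for all $x$.

\begin{lemma}\label{lem:persist}
For each $c_0>0$ there is $c_1>0$ such that if $q_x\ge c_0s$ at a depth $D\le c_1s$, then $q_j\ge c_1s$ at every depth between $D$ and $c_1s$.
\end{lemma}

\begin{proof}
Take first $g=h$. By \eqref{eq:ratio}, the ears with $f\ge c_0s/2$ supply at least a fraction $c_0/4$ of $h_x$. As long as the depth is below $c_0s/8$, they grow with the depth at least as fast as the ears with $f\le c_0s/4$. So the ears with $f>c_0s/4$ always supply a fraction $c_0/4$, and \eqref{eq:ratio} gives the claim. For general $\alpha$, a slope $t_x>1$ is the slope of $h$ with index $\hat x=s+1-\lceil(D+1)/\alpha\rceil$. Hence $q_x$ lies between $\alpha/2$ and $\alpha$ times the corresponding quantity for $h$.
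\end{proof}

\subsection{Models}

A \emph{model} is a product, on disjoint sets of variables, of three kinds of factors.
\begin{itemize}
\item For each $2\le a\le A$ there are $r_a$ variables with exponent vector $ab+o$. The entries of the \emph{offset} $o$ lie in $\{0,\dots,a-1\}$. The vector $b$ lies in a possibly trivial tower $(J,k)$ on $k\le r_a$ of these variables. We call this a tower of step $a$.
\item There are some ordinary towers, said to have step $1$. One is the \emph{main tower}.
\item There is a \emph{line} $\{1,z,\dots,z^l\}$.
\end{itemize}
The offsets form the \emph{box} $B=\prod_a[a]^{r_a}$, which has $r=\sum_{a\ge2}r_a$ factors. Given $t_0$, put $i=t_0B'(t_0)/B(t_0)$ and define the nonnegative functions
\[
b^\circ(t)=\log\frac{B(t)}{B(t_0)}-i\log\frac t{t_0},\qquad
m^\circ(t)=m_{J,k}(t^a)-S(J,k)-aJ\log t .
\]
Sums in the next statement run over the nontrivial towers, and $t$ ranges over a fixed compact subset of $(0,\infty)$.

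\begin{proposition}\label{prop:model}
Let $x/s$ be bounded away from zero and put $t_0=t_x$. There is a model with the following properties, for a constant $c_\eps>0$.
\begin{enumerate}[label=(M\arabic*)]
\item Every tower has $J,k\ge c_\eps s$ and $\tau^{1/a}\le t_0-c_\eps$. For the main tower this holds with a constant independent of $\eps$. Either $r=0$ or $r\ge c_\eps s$. Either $l=0$ or $t_0\le1-c$. There are at most $\kappa s+o_\eps(s)$ variables.
\item Up to $o_\eps(s)$,
\[
i+\sum aJ=x,\qquad \log\bigl(B(t_0)t_0^{-i}\bigr)+\sum S(J,k)=\log g_x,\qquad \deg B+\sum aJ+l=s.
\]
\item The logarithm of its generating function is at most $\log g(t)+o_\eps(s)$.
\item $b^\circ(t)+\sum m^\circ(t)+l\max(0,\log t)\le\varphi_x(t)+o(s)$.
\item $b^\circ(t)\le\varphi_x(t)+O\bigl(\log s+\sqrt{s\log s}\,|\log(t/t_0)|\bigr)$.
\item If $t_0>1$, then $r\ge q_x-O(s-x)-o_\eps(s)$.
\end{enumerate}
\end{proposition}

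\begin{proof}
We work with $h$ and $\hat x$ first. If $t_0>1$, keep only the ears whose number of nontrivial factors is at least its average, weighted by the contributions to $h_{\hat x}$, minus one. They supply at least $h_{\hat x}/(s+1)$. By \eqref{eq:ratio} this will give (M6).

Write an ear as $t^bB\,B^+$, where $B$ collects the factors $[a]$ with $2\le a\le A$. There are polynomially many possibilities for $B$. So for some $B$, $i_0$ and $Q$ we have
\[
h(t)\ge Qt^{\hat x-i_0}B(t)\ \text{ coefficientwise},\qquad QB_{i_0}\ge s^{-O(1)}h_{\hat x}.
\]
Evaluating at $t_0$ gives $B_{i_0}t_0^{i_0}\ge s^{-O(1)}B(t_0)$. Hoeffding's inequality then gives $i_0=i+O(\sqrt{s\log s})$, and (M5) follows.

There are $e^{O(\sqrt s)}$ possibilities for $B^+$, so one of them supplies a fraction $e^{-o(s)}$ of $Q$. Let $\nu$ be uniform on the leaves with this $B$ and $B^+$. With $i^+=\hat x-i_0-b$ we have
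\[
\sum_aaJ_a=b,\qquad \sum_aE_a+\log B_{i_0}+\log B^+_{i^+}=\log h_{\hat x}+o(s).
\]
Take the box $B$ and the towers $(J_a,k_a)$ with $a\le A$, the main tower being $(J_1,k_1)$. Lemma~\ref{lem:gap} applies to $\nu$, and Lemma~\ref{lem:entropy} gives (M3). The steps greater than $A$ account for degree and entropy $O(\eps s)$, which gives (M2). For (M4), use in Lemma~\ref{lem:entropy} the bounds $B^+(t)\ge B^+_{i^+}t^{i^+}$ and $m_{J_a,k_a}(t^a)\ge E_a+aJ_a\log t$ for $a>A$, and subtract $\log(h_{\hat x}t^{\hat x})$.

To pass to $g$, multiply all parameters by $\alpha$, and add the tower $(x',\sigma J')$ and a line of length $l=J'-x'$. If $l>0$ then $t_0\le1/(1+\sigma)+o(1)$.

It remains to arrange (M1). Choose $\eps'$ very small in terms of $\eps$ and $A$. Discard the towers with $J<\eps's$. So far (M3) holds with error $o(s)$, and letting $t\to0$ bounds the number of variables by $\kappa s+o(s)$. Replace each tower with $k<\eps's$ by the tower $(aJ,\eps's)$ of step $1$. Discard the box if $r<\eps's$. The formula
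\[
m^\circ(t)=\max_{0\le u\le aJ}\int_{aJ-u}^{aJ}\Bigl(-\log t-\frac1a\log\bigl(1+\tfrac{ak}v\bigr)\Bigr)dv
\]
and Bernoulli's inequality show that the replacement does not increase $m^\circ$. By (M4), each tower has $m^\circ(t_0)=o(s)$, and hence $\tau^{1/a}\le t_0+o(1)$. Finally multiply every $J$ by $1-\eps$. This lowers the thresholds by a constant and again does not increase $m^\circ$. All these changes affect (M2), (M3), (M6) and the number of variables by $o_\eps(s)$.
\end{proof}

\begin{corollary}\label{cor:flat}
If $x/s$ is bounded away from $0$ and $1$, then
\[
\varphi_x(t_xe^\theta)\ge cs\min(\theta^2,|\theta|)-O(\log s).
\]
Moreover $t_j=t_x\bigl(1+O(\log s/\sqrt s)\bigr)$ for $|j-x|\le\sqrt s$.
\end{corollary}

\begin{proof}
Here $t_x$ is bounded above and below. By (M2) with a small $\eps$, either $r\ge cs$ or $l\ge cs$. For bounded $\theta$ the inequality follows from (M5) in the first case, and from the added tower in \eqref{eq:galpha} in the second. Convexity extends it to all $\theta$. Taking $\theta=\pm\log s/\sqrt s$ shows that the largest term of $g(t_xe^\theta)$ lies at distance at least $c\sqrt s\log s$ from $x$, which gives the last claim.
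\end{proof}

\section{Random pieces}\label{sec:pieces}

We use constants in the following order, each sufficiently small in terms of those before it:
\[
j_1/s\gg\sigma,\alpha_0\gg1/\Lambda\gg c_0\gg\rho\gg\lambda_0\gg\delta\gg\eta\gg\zeta\gg j_0/s\gg\eps\gg\omega .
\]

\begin{definition}
A \emph{piece} is a random pure multicomplex of degree $s$, possibly empty, on at most $(\kappa-\zeta)s$ variables, with two properties. Every outcome has at most $e^{-\omega s/2}g_j$ monomials of each degree $j\ge j_0$. Its \emph{profile} $P$, the expected degree sequence, has $P_j\ge e^{-2\omega s}g_j$ for some $j\ge j_0$.
\end{definition}

We construct polynomially many pieces. To describe the cone of their profiles we consider a vector $\psi=(\psi_j)_{j_0\le j\le s}$ such that
\begin{equation}\label{eq:dual}
\max_j|\psi_j|=1,\qquad \sum_j\psi_jP_j/g_j\ge0\quad\text{for all these profiles }P .
\end{equation}
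Put $w_i=\exp(-|i|s^{-1/10})$. We will show that weighted averages of $\psi$ control the corresponding averages of $|\psi|$.

\subsection{A positivity lemma, and spikes}

\begin{lemma}\label{lem:tri}
Let $I$ be an interval of integers, and let $w$ be a positive function on $I$ whose consecutive ratios are $1+o(1)$. For $x\in I$ let $P^x=Q^x+R^x$, with $Q^x,R^x\ge0$, $Q^x(x)=1$ and $R^x(x)=0$. Suppose that
\[
Q^x(j)\le\beta_j^-Q^x(j+1)\quad(j<x),\qquad Q^x(j)\le\beta_j^+Q^x(j-1)\quad(j>x),
\]
where $\beta_j^-+\beta_j^+\le1-4c$, and that $\sum_xw_xR^x(j)\le cw_j$. Then every $y$ with $|y-w|\le cw$ equals $\sum_x\lambda_xP^x$ on $I$, for some $0\le\lambda_x\le y_x$.
\end{lemma}

\begin{proof}
Brouwer's theorem gives a solution of $\lambda_j=\max\bigl(0,y_j-\sum_{x\ne j}\lambda_xP^x(j)\bigr)$. Then $T=\sum\lambda_xP^x$ satisfies $T\ge y$, with equality wherever $\lambda_j>0$. Let $m=\max T/w$. If $\lambda_j=0$, then
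\[
T(j)/w_j\le(1-4c+o(1))\,m+c(1+c).
\]
Applied at a maximum, this shows that $m\le1+c$. The right side is then less than $1-c$, so no $\lambda_j$ vanishes.
\end{proof}

We always apply the lemma with $y_j=w_j(1-c\operatorname{sgn}v_j)$ for a vector $v$ that pairs nonnegatively with the $P^x$. The conclusion is then $\sum w_jv_j\ge c\sum w_j|v_j|$.

A \emph{spike} with parameters $k$ and $y\le N$ consists of the divisors of a Poisson random set of monomials of degree $N$ in $k$ variables. The intensity is uniform, and is chosen so that a monomial of degree $y$ has on average $\Lambda$ chosen multiples. If $\lambda_j$ is the corresponding mean in degree $j$, then $\lambda_j/\lambda_{j-1}=(N-j+1)/(k+N-j)$. The expected degree sequence is $\Sigma_j=\binom{k+j-1}j(1-e^{-\lambda_j})$. For $k,y$ of order $s$ it follows that
\begin{equation}\label{eq:spike}
\frac{\Sigma_j}{\Sigma_{j+1}}\le\frac{j+1}{(k+j)(1-e^{-\Lambda})}\quad(j<y),\qquad
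\frac{\Sigma_j}{\Sigma_{j-1}}=O\Bigl(\Lambda\,\frac{N-j+1}s\Bigr)\quad(j>y).
\end{equation}

In our uses $(N-y)/s$ is small. There are then exponentially many chosen monomials, and each has exponentially fewer divisors of a given degree $j\ge y$. By Bernstein's inequality, the total number of such divisors, counted with multiplicity, is at most twice its mean, except with probability $\exp(-e^{cs})$. We discard this exceptional event, which affects none of the estimates. Every outcome is then within a constant factor of $\Sigma$ from above.

\subsection{The top degrees}

\begin{proposition}\label{prop:top}
Put $W_j=\sum_{x>s-\delta s}w_{j-x}$, the sum being over all such integers $x$. There are pieces for which \eqref{eq:dual} implies $\sum W_j\psi_j\ge c\sum W_j|\psi_j|$, up to a negligible error.
\end{proposition}

Let $I=[s-2\delta s,s]$. For each $x\in I$ we construct a piece with $P_x=s^{O(1)}e^{-\omega s}g_x$, and we put $P^x(j)=(P_j/g_j)/(P_x/g_x)$. It suffices to verify the hypotheses of Lemma~\ref{lem:tri} on $I$, together with
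\begin{equation}\label{eq:tail}
P^x(j)\le s^{O(1)}e^{-c(x-j)}\qquad(j_0\le j<x).
\end{equation}
Indeed, \eqref{eq:tail} and the decay of $W$ make all contributions outside $I$ negligible. Note that $\log g_x=\log g_s+o_\delta(s)$ on $I$.

\begin{proof}[Proof when $q_j\le c_0s$ throughout $I$]
Take the spike with $N=s$, $y=x$ and $S(x,k)=\log g_x-\omega s$, and put $R^x=0$. By \eqref{eq:spike} and Lemma~\ref{lem:room}, we may take $\beta_j^-=1-c$ and $\beta_j^+=O(\Lambda c_0)$, with $c$ independent of $c_0$. The first inequality of \eqref{eq:spike} also gives \eqref{eq:tail} as long as $t_j\ge\tau(s)+c/2$. For smaller $t_j$, evaluate $\log P(t)\le k\ell(t)$ at $t_j$ and use \eqref{eq:room}. Lemma~\ref{lem:room} bounds the number of variables.
\end{proof}

In the other case the monomials of degree $s$ must have large support, and we take them from a model. We need to cover the divisors of one monomial evenly. The \emph{codegree} of a divisor $u$ of $v_0$ is $\deg(v_0/u)$.

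\begin{lemma}\label{lem:cover}
Let the support of $v_0$ have size $K$ with $c_0s/2\le K=O(s)$. Let $d=\lceil\rho s\rceil$ and $D\le2\delta s$. There is a Poisson random set of divisors of codegree $d$ with the following properties. In expectation its members cover a fraction $c\lambda_0$ of the divisors of codegree $d+D$. In each codegree from $d$ to $d+D$, the expected number covered is $1-O(\lambda_0)$ times the expected number counted with multiplicity. The constants may depend on $\rho$.
\end{lemma}

\begin{proof}
For $D=0$ use the intensity $\lambda_0$. Otherwise let the $G_k$ be independent with $\Pr(G_k\ge i)=\vartheta^i$, and let $\nu$ be the law of the coordinatewise minimum of $G$ and the exponent vector of $v_0$. Let $u$ have codegree $d+D$, and let $y$ be the exponent vector of $v_0/u$. Memorylessness shows that the multiples of $u$ of codegree $d$ have total $\nu$-mass
\[
\vartheta^{\deg u}\Pr(Y=D\mid y),\qquad Y=\sum_k\min(y_k,G_k).
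\]
Take $u$ uniformly at random and choose $\vartheta$ so that $\mathbb EY=D$. Call $y$ exceptional if its support is smaller than $\xi s$, for a constant $\xi\ll\rho$. There are $e^{o_\xi(s)}$ exceptional vectors, while $u$ has at least $2^d$ values. Hence $\vartheta$ has order $D/s$, and $Y$ has conditional variance of order $D$ when $y$ is not exceptional.

The $y_k$ are independent log-concave variables conditioned on their sum, so they are negatively associated \cite{JP}. The function $\mathbb E(Y\mid y)$ is a sum of increasing functions of the $y_k$, each bounded by $2\vartheta$. Its variance is therefore $O(D^2/s)$. The local limit theorem \cite{DM}, or Poisson approximation if $D$ is bounded, now shows that $\sqrt D\Pr(Y=D\mid y)$ is bounded for all nonexceptional $y$ and is at least $c$ for half of all $y$.

Use the intensity $\lambda_0\sqrt D\,\vartheta^{-\deg u}\nu$. The first property follows. A nonexceptional divisor of codegree at most $d+D$ is a multiple of a nonexceptional $u$, so it has on average $O(\lambda_0)$ chosen multiples. The exceptional divisors contribute $e^{o_\xi(s)}$, and the expected number of chosen monomials is at least $2^de^{-o_\delta(s)}$. This gives the second property.
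\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top} when $q^*=\max_Iq_j>c_0s$]
Lemma~\ref{lem:persist} and log-concavity give $t_j\ge c_1/(3\delta)$ on $I$. Take the model at a point where $q^*$ is attained. It has $l=0$ and $r\ge q^*-O(\delta s)$. By (M2) and (M3),
\begin{equation}\label{eq:toplower}
\log g(t)\ge\log(g_st^s)+r\log(1+1/t)-o_\delta(s)
\end{equation}
for $t$ in any fixed compact subset of $(0,\infty)$.

Most maximal monomials of the model have support $r+\sum k\tau+o(s)\ge r+cs$, the sum being over the towers of step $1$. Multiply all parameters by $1-\eta'$, where $\eta'\ge c$ is chosen so that this support becomes $K=r+\sqrt\rho\,s+o(s)$. From the maximal monomials with this support, choose greedily a set with pairwise $\ell^1$-distances greater than $4d$. This loses a factor $\exp(O(\rho\log(1/\rho)s))$. No two chosen monomials share a divisor of codegree at most $2d$.

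Apply Lemma~\ref{lem:cover} to each of them with $D=s-x$, and take all divisors of the resulting random set. Multiply by one further tower, the \emph{ballast}, whose parameters are chosen to make the top degree $s$ and $P_x=s^{O(1)}e^{-\omega s}g_x$. By (M2), its degree and size are $\eta's$ and $\eta'\log g_s$, up to $O(\rho\log(1/\rho)s)$. By (M1) and Lemma~\ref{lem:room}, at most $(\kappa-c)s$ variables are used.

Let $Q^x$ be the part of $P^x$ with $j\ge x$, and $R^x$ the rest. Lemma~\ref{lem:cover} and \eqref{eq:ratio} allow
\[
\beta_j^+=\frac{(1+O(\lambda_0))\,q^*}{K-2d}\le1-c\sqrt\rho,\qquad\beta_j^-=0 .
\]
These inequalities hold separately for each degree of the ballast, and hence for the product. For $j=s-D'<x$ we count all divisors of the separated monomials, and \eqref{eq:ratio} gives
\begin{equation}\label{eq:hull}
P_j/P_x=O(1)\prod_{u=D}^{D'-1}\frac{K+d+u}{d+u+1}.
\end{equation}
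Each factor is $O(1/\rho)$. Since $t_j\ge c_1/(3\delta)$ on $I$, the hypothesis on $R^x$ holds.

We check \eqref{eq:tail} in three ranges. If $D'\le\rho^2s$, it follows from \eqref{eq:hull} and $t_j\ge c\rho^{-2}$, which holds by Lemma~\ref{lem:persist}. If $\rho^2s\le D'\le\rho^{3/4}s$, then \eqref{eq:toplower} gives $g_j/g_x\ge\binom r{D'}e^{-o_\delta(s)}$, and
\[
\frac{K+d+u}{d+u+1}\le(1+O(\sqrt\rho))\,(1-\rho^{1/4}/2)\,\frac{r-u}{u+1}.
\]
So $P^x(j)\le e^{-cs}$. Finally let $D'\ge\rho^{3/4}s$, so that $t=t_j=O(\rho^{-3/4})$. If $t$ exceeds the threshold of the ballast, then (M3) and \eqref{eq:toplower} give
\[
\log P(t)\le(1-\eta')\log g(t)+\eta'\log(g_st^s)+O(\rho\log(1/\rho)s)\le\log g(t)-c\rho^{3/4}s .
\]
Otherwise (M3) and \eqref{eq:room} give $\log P(t)\le\log g(t)-cs\,\ell(t)$. As $\omega$ is chosen last, $P^x(j)\le e^{-cs}$ in both cases.

The bounds for $j<x$ hold for every outcome. For $j\ge x$ we bound the outcomes by Bernstein's inequality, as for spikes.
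\end{proof}

\subsection{The middle degrees}

Now let $j_1/2\le x\le s-\delta s$, and put $D=s-x$, $t_0=t_x$ and $\gamma=(\log s)^{-3}$. Take the model at $x$ and multiply all its parameters by $1-\eta$. The letters $B,J,k$ now refer to the reduced model, while $b^\circ$ and $m^\circ$ refer to the original one. Let $n_0$ index the largest term of $B(t_0e^{-\gamma})$. Add a ballast tower such that, with the ballast included in the sums,
\[
n_0+\sum aJ=x,\qquad\log B_{n_0}+\sum S(J,k)=\log g_x-\omega s .
\]
By (M2) the ballast is $\eta\,(x,k(x))+o_\eps(s)$. By (M1) and Lemma~\ref{lem:room}, at most $(\kappa-c\eta)s$ variables are used.

The box spreads the model over about $\sqrt s$ degrees, so we thin it. If $r=0$ this step is omitted. Call a monomial in the box variables a \emph{corner monomial} if its vector $b$ has top degree in every tower of step at least $2$. Put $\vartheta=1-\eta/(2A)$. Let $\nu$ be the law of the offset with independent entries $\min(a-1,G)$, where $\Pr(G\ge i)=\vartheta^i$.

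Choose a Poisson random set of corner monomials with offsets $|o|\ge(1-\eta)\deg B$, using the intensity $\vartheta^{-n_0}\nu(o)$. For $0<\lambda\le1$, mark each chosen monomial with probability $\lambda$. Keep the corner divisors of the marked monomials and the non-corner divisors of all chosen monomials. The result is a multicomplex. Its maximal members fall short of the top degree by at most $\eta\deg B+A$. By Hoeffding's inequality, a corner monomial whose offset has degree $n_0+m$ is kept with probability
\begin{equation}\label{eq:corner}
1-\exp\bigl(-\lambda\vartheta^m(1-o(1))\bigr),
\end{equation}
uniformly, with the $o(1)$ independent of $\lambda$.

Let $F^\lambda$ be the product of this multicomplex with the line and with all towers of step $1$ except the main tower $(J_*,k_*)$. Let $Z$ be $B_{n_0}$ times the top coefficients of the towers in $F^\lambda$, and put
\[
\hat F^\lambda(i)=Z^{-1}\,t_0^{\,i}\;\mathbb E F^\lambda_{x-J_*+i}.
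\]

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $-\gamma/2\le\theta\le2(\log s)^{-2}$ we have $\sum_i\hat F^\lambda(i)e^{\theta i}=O(1/\gamma)$. In particular the mass of $\hat F^\lambda$ outside $|i|\le(\log s)^5$ is negligible.
\item There are boundedly many values of $\lambda$, and sequences $Q^\lambda$ of bounded support and bounded size, such that $\sum_\lambda Q^\lambda*\hat F^\lambda$ is within $1/3$ in $\ell^1$ of the unit mass at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M1), the weighted and normalised coefficients of each tower decay geometrically from its top degree downwards. Those of the line decay geometrically upwards. By log-concavity, $B_{n_0+m}t_0^m/B_{n_0}\le e^{\gamma m}$ for all $m$, and for fixed $m$ this ratio tends to $1$.

Consider a monomial that lies $u$ tower steps below the corner and whose offset has degree $n_0+m$. There are at most $s^{O(u)}$ corner vectors $b$ above it, and each differs from its own vector in at most $u$ places. In all other places a multiple must have at least the same offset. So the monomial is kept with probability at most $\min(1,s^{O(u)}\vartheta^m)$. Sum this against $e^{-cu}e^{(\gamma+\theta)m}$. The terms with $m\le0$ give $O(1/\gamma)$. The others give $O(\log s)$, because $(\gamma+\theta)\log s=o(1)$. This proves (a).

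The non-corner monomials cancel in $\hat F^\lambda-\hat F^{\vartheta\lambda}$. Put $\lambda=\vartheta^v$ with $0\le v\le1$. By \eqref{eq:corner}, this difference is within $o(1)$ in $\ell^1$ of the convolution of boundedly many geometric sequences with the sequence $m\mapsto f(m+v)$, where
\[
f(u)=\exp(-\vartheta^{u+1})-\exp(-\vartheta^u).
\]
Each geometric sequence has a two-term inverse. The Fourier transform of $f$ on $\mathbb R$ is
\[
\frac{1-e^{-\mathrm i\xi}}{\mathrm i\xi}\,\Gamma\Bigl(1+\frac{\mathrm i\xi}{\log\vartheta}\Bigr),
\]
which has no zero with $|\xi|\le\pi$. It is the integral over $v$ of $e^{\mathrm i\xi v}\sum_mf(m+v)e^{\mathrm i\xi m}$. So these Fourier series have no common zero, and by compactness finitely many of them have none. Wiener's lemma expresses $1$ as a combination of them with absolutely convergent Fourier series as coefficients. Truncating the coefficients proves (b). If $r=0$, only the geometric sequences occur.
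\end{proof}

For $|\Delta|\le s^{1/5}$, multiply $F^\lambda$ by an independent spike with $k=k_*$ and $y=J_*+\Delta$. Choose $N$ so that the bound above guarantees degree at least $s$ for every maximal member of the product. By (M2),
\[
N-J_*=\eta D+\eta\deg B+o_\eps(s),
\]
which lies between $\eta\delta s/2$ and $O(\eta s)$. Remove the monomials of degree greater than $s$. The result is pure of degree $s$. Let $P$ be its profile.

\begin{lemma}\label{lem:conc}
This is a piece, and $P_j\le g_j\exp\bigl(-\omega s-\gamma|j-x|+O(s^{1/4})\bigr)$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
Put $\Phi(t)=\log\bigl(e^{\omega s}P(t)/(g_xt^x)\bigr)$. For $t=t_j$ put $t'=te^{-\gamma}$ if $j\le x$, and $t'=te^\gamma$ otherwise. It suffices to show that
\begin{equation}\label{eq:goal}
\Phi(t')\le\varphi_x(t)+O(s^{1/4}).
\end{equation}
By \eqref{eq:spike}, for $t\le T=c/(\Lambda\eta)$ the generating function of the spike exceeds that of the main tower by a factor at most $e^{O(s^{1/4})}$. Write $t=t_0e^\theta$.

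\emph{Small $t$.} If $t\le\tau(x)+c$, then (M3) and \eqref{eq:room} give
\[
\log P(t')\le(1-\eta)\log g(t)+\eta k(x)\ell(t)+o_\eps(s)\le\log g(t)-c\eta s\,\ell(t)+o_\eps(s).
\]
This implies \eqref{eq:goal}, because $t\ge t_{j_0}$ and $\eps,\omega\ll j_0/s$. In the remaining cases $t'$ exceeds the threshold of the ballast.

\emph{$t$ near $t_0$.} Let $|\theta|$ be below a small constant depending on $\eps$. By (M1), the towers and the line contribute $O(\log s)$ to $\Phi$, so we may assume that $r\ge c_\eps s$. If $j>x$ and $\theta\le(\log s)^{-2}$, use Lemma~\ref{lem:kernel}(a). Otherwise bound the thinned box by the whole box. The second derivative of $\log B$ in $\log t$ has order $s$, and it changes by a factor $1+O(\gamma)$ under a shift by $\gamma$. So the box contributes at most $(1-\eta/2)\,b^\circ(t)+O(\log s)$. Since $b^\circ(t)\ge cs\theta^2$, the bound (M5) gives \eqref{eq:goal}.

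\emph{Other $t\le T$.} By (M4), $\Phi(t')\le(1-\eta)\varphi_x(t)+o(s)$. Corollary~\ref{cor:flat} gives $\varphi_x(t)\ge cs$, and \eqref{eq:goal} follows.

\emph{$t\ge T$.} As $P$ has degree $s$, we have $\Phi(t')\le(1-\eta)\varphi_x(T)+D\log(t/T)+o(s)$. Since $q_j=O(s)$, we have $g(T)\le g_sT^se^{O(s/T)}$, and so
\[
\varphi_x(t)\ge\varphi_x(T)+D\log(t/T)-O(\Lambda\eta s).
\]
Finally $\varphi_x(T)\ge\delta s\log T-O(s)$, so $\eta\varphi_x(T)$ exceeds the error term when $\eta$ is small.

This proves \eqref{eq:goal}. With the whole box in place of the thinned one, the same estimates hold with error $o(s)$. They bound every outcome by $e^{-\omega s+o(s)}g_j$. By \eqref{eq:corner}, $P_{x+\Delta}\ge e^{-\omega s-o(s)}g_{x+\Delta}$.
\end{proof}

\begin{proposition}\label{prop:middle}
For these pieces, with the values of $\lambda$ from Lemma~\ref{lem:kernel}(b), condition \eqref{eq:dual} implies
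\[
\sum_jw_{j-x}\psi_j\ge s^{-1/20}\sum_jw_{j-x}|\psi_j|,
\]
up to a negligible error.
\end{proposition}

\begin{proof}
We omit negligible errors. Put $\tilde\psi_j=\psi_jg_xt_0^{x-j}/g_j$ for $|j-x|\le s^{3/10}$, and $\tilde\psi_j=0$ otherwise. In this window Corollary~\ref{cor:flat} gives $\tilde\psi_j=\psi_j(1+O(s^{-1/10}))$. Put
\[
V^\lambda(i)=\sum_m\hat F^\lambda(m)\,\tilde\psi_{x+i+m},\qquad U=\sum_jw_{j-x}|\psi_j| .
\]
By Lemma~\ref{lem:conc}, the degrees outside the window are negligible in \eqref{eq:dual} after normalisation. So $V^\lambda$ pairs nonnegatively with each sequence $i\mapsto\Sigma_{J_*+i}t_0^i$, normalised to equal $1$ at $i=\Delta$.

By \eqref{eq:spike} and (M1), these sequences satisfy Lemma~\ref{lem:tri} on $|i|\le s^{1/5}$, with $\beta^-=1-c$ and $\beta^+=O(\Lambda\eta/\delta)$. Here $c$ does not depend on $\eta$. The sequences decay geometrically and $w$ is negligible near the ends of the interval. Hence $\sum w_iV^\lambda(i)\ge c\sum w_i|V^\lambda(i)|$.

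The weight $w$ changes by a factor $1+O(s^{-1/11})$ over distances $O((\log s)^5)$. So Lemma~\ref{lem:kernel} gives
\[
\sum_\lambda\sum_iw_i|V^\lambda(i)|\ge cU,\qquad
\sum_iw_iV^\lambda(i)=\|\hat F^\lambda\|_1\Bigl(\sum_jw_{j-x}\psi_j+O(s^{-1/11})\,U\Bigr).
\]
Since $c\le\sum_\lambda\|\hat F^\lambda\|_1=O((\log s)^3)$, the claim follows.
\end{proof}

\subsection{The cone of profiles}

For $j_*\in\{j_1,j_1/2\}$ define the cutoff $\chi_j=\sum_{x\ge j_*}w_{j-x}\big/\sum_{i\in\mathbb Z}w_i$.

\begin{proposition}\label{prop:cone}
Suppose that $|y_j-\chi_jg_j|\le g_j/s$ for $j_*\le j\le s$. Then some nonnegative combination of the profiles equals $y_j$ for $j\ge j_*$, and is within $s^{-10}g_j$ of $\chi_jg_j$ for $j_0\le j<j_*$.
\end{proposition}

\begin{proof}
Put $y_j=\chi_jg_j$ for $j<j_*$. If the claim fails, Farkas' lemma gives a vector $\psi$ satisfying \eqref{eq:dual} and
\[
\sum_j\psi_jy_j/g_j+s^{-10}\sum_{j<j_*}|\psi_j|<0 .
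\]
Add Proposition~\ref{prop:top} to the sum of Proposition~\ref{prop:middle} over $j_*\le x\le s-\delta s$. This gives $\sum\chi_j\psi_j\ge s^{-1/20}\sum\chi_j|\psi_j|$, up to a negligible error. As $\chi_j\ge1/2$ for $j\ge j_*$, the displayed expression is at least $s^{-10}\sum_j|\psi_j|$ minus a negligible term. It is therefore positive, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Rounding}

Fix a pool of $K_0=\lfloor(\kappa-\zeta/2)s\rfloor$ variables. Given a combination $\sum\lambda_PP$ from Proposition~\ref{prop:cone}, take $\lfloor\lambda_P\rfloor$ independent outcomes of each piece. Embed each in the pool by an independent random injection of its variables. There are at most $e^{3\omega s}$ copies.

In a degree $j\ge j_0$, each copy has at most $e^{-\omega s/2}g_j$ monomials. So the sum of their sizes has variance $O(e^{-\omega s/2}g_j^2)$, and its mean differs from the combination by at most $s^{O(1)}e^{-\omega s/2}g_j$.

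To control overlaps, fix $\xi$ with $\omega\ll\xi\ll j_0/s$. A copy has only $e^{o_\xi(s)}$ monomials of support smaller than $\xi s$, whereas $g_j\ge e^{cs}$. Any other monomial lies on the variables of a given independent copy with probability at most $(1-c\zeta)^{\xi s}$. This is much smaller than $e^{-10\omega s}$. The same bound holds for a monomial of a new copy against a fixed copy placed earlier.

Chebyshev's and Markov's inequalities now give the following, with probability tending to one.
\begin{itemize}
\item[($*$)] Suppose that at most $e^{4\omega s}$ copies have already been placed. In every degree $j\ge j_0$, the number of monomials added by the new copies is within $e^{-\omega s/5}g_j$ of the combination. Moreover, given in advance a set of at least $e^{cs}$ monomials in each of these degrees, with $c\gg\xi$, the new copies meet only a fraction $o(1)$ of each set.
\end{itemize}

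\subsection{Correcting the errors}

We first set aside a reserve $R$. Choose $j_1$ so that $h_{2j_1}\le h_s^{1/2}$. By log-concavity, the slopes of $h$ are then at most $1-c$ up to degree $2j_1$. Let $\chi$ be the cutoff at $j_1$, put $j_2=j_1+\lceil3s^{1/10}\log s\rceil$, and define
\[
R_j=(1-\chi_j)h_j\quad(j\le j_2),\qquad R_j=R_{j_2}(1+\sigma)^{j-j_2}\quad(j\ge j_2).
\]
For $j\ge j_2$ we have $R_j\le s^{-2}h_j$, since this holds at both ends and $h$ is log-concave. By \eqref{eq:galpha}, we may choose $\sigma$ and $\alpha_0$ so small that every term of $g^{\alpha_0}$ is at most $h_{j_1}^{1/2}$.

Divide $[\alpha_0,1]$ into $m$ equal parts, where $m$ is a constant that is large in terms of $\omega$. By \eqref{eq:galpha}, after multiplying the corresponding sequences $g^\alpha$ by suitable negative powers of $s$, we obtain sequences $h=g^{(0)},g^{(1)},\dots,g^{(m)}\le g^{\alpha_0}$ with
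\[
e^{-\omega s/10}g^{(i)}\le g^{(i+1)}\le s^{-3}g^{(i)} .
\]
Such polynomial factors do not affect Proposition~\ref{prop:cone} or ($*$).

We build a union $U$ of copies in $m$ rounds. In round $0$, apply Proposition~\ref{prop:cone} and ($*$) to $h$, with $j_*=j_1$ and $y=h-R-g^{(1)}$. Suppose that after round $i-1$ the shortfall $h_j-R_j-U_j$ equals $g_j^{(i)}(1+O(s^{-3}))$ for $j\ge j_1$, as it does after round $0$. Apply the same two statements to $g^{(i)}$, with $j_*=j_1/2$. For $j\ge j_1$ let $y_j$ be the shortfall minus $g_j^{(i+1)}$. For $j<j_1$ let $y_j$ be $g_j^{(i)}$ times the cutoff at $j_1/2$. This preserves the hypothesis.

After the last round, the shortfall is $O(g^{(m)}_j)=o(R_j)$ for $j\ge j_1$. For $j_0\le j<j_1$ it is $O(s^{-3}h_j)$, and there $R_j\ge h_j/3$. Thus $U$ is a pure multicomplex of degree $s$ with
\begin{equation}\label{eq:reserve}
h_j-U_j=(1+o(1))R_j\qquad(j\ge j_0).
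\end{equation}
Order a countable set of variables, beginning with the pool. By the last part of ($*$), we may assume that $U$ contains only $o(R_j)$ of the first $2R_j$ monomials of degree $j$ in colexicographic order.

\subsection{Completion by one variable}

We choose an initial colexicographic segment $L^j$ in each degree $j$, and put $d_j=|L^j|$. Writing $U^j$ for the part of $U$ of degree $j$, we require
\begin{equation}\label{eq:exact}
|L^j\cup U^j|+\sum_{i<j}d_i=h_j .
\end{equation}

For $j\le j_0$ take $d_j=h_j-h_{j-1}$. By the theorems of Swartz and Macaulay, these segments form a multicomplex. We claim that they contain all monomials in the pool. Since $h_j\ge(cs/j)^j$, log-concavity shows that $t_{j_0}$ tends to zero with $j_0/s$. Also $\log h(t_{j_0})\le k(j_0)\,\ell(t_{j_0})+O(\log s)$. By the definition of $\kappa$ we get $k(j_0)\ge(\kappa-\zeta/4)s$. This proves the claim in degree $j_0$, and hence below it. So \eqref{eq:exact} holds for $j\le j_0$.

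For $j>j_0$, enlarge $L^j$ one monomial at a time until \eqref{eq:exact} holds. Since $R_j\ge(1+c)R_{j-1}$, induction with \eqref{eq:reserve} shows that this happens before the size reaches $2R_j$, and that
\[
\sum_{i\le j}d_i=(1+o(1))R_j,\qquad d_j=(1+o(1))(R_j-R_{j-1}).
\]

We check that the shadow of $L^j$ lies in $L^{j-1}$. If $d_j=\sum_i\binom{a_i}i$ is the Macaulay expansion, the shadow is the initial segment of size $\sum_i\frac i{a_i}\binom{a_i}i$. This is at most $(\tau+o(1))d_j$, where $\tau$ is the threshold of the tower of degree $j$ and size $\log d_j$. For $j\le j_2$ we have $\tau=\tau(j)+o(1)$. In this range Corollary~\ref{cor:flat} gives $d_{j-1}/d_j=t_j+o(1)$, which exceeds $\tau$ by a constant by Lemma~\ref{lem:room}. For $j>j_2$ we have $d_{j-1}/d_j\ge1/(1+\sigma)-o(1)$, whereas $\tau\le1-c$ with $c$ depending only on $j_1/s$. So $L=\bigcup_jL^j$ is a multicomplex.

Let $z$ be a new variable, and put
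\[
\Gamma=U\cup\{uz^i:\ u\in L,\ \deg u+i\le s\}.
\]
This is a union of two pure multicomplexes of degree $s$. By \eqref{eq:exact} its degree sequence is $h$. This proves Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:apps}

\subsection{Graphs with many chords}

Call a non-loop edge $e$ of a graph $G$ a \emph{$C$-chord} if its ends lie in a connected bridgeless subgraph $H_e$ of $G-e$ with at most $C$ edges. A chord of a cycle of length at most $C$ is an example.

\begin{theorem}\label{thm:graphs}
Fix $C$. Consider the $3$-edge-connected graphs with $v$ vertices and at most $Cv$ edges in which at least $v/C$ vertices are ends of $C$-chords. All but finitely many of them satisfy Stanley's conjecture.
\end{theorem}

\begin{proof}
We show that the family is locally rich. At least $v/(4C)$ of the $C$-chords have an end of degree at most $4C^2$. For such a chord $e$, let $W_e$ consist of $H_e$ and the other edges at that end. The digraph with arcs $e\to f$ for $f\in W_e$ has bounded outdegree. It therefore has an independent set $X$ containing a fixed proportion of these chords. This gives (L1).

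For (L2), begin the chain by adding the subgraphs $H_e$, $e\in X$, one at a time, and contract them. The edges of $X$ become loops, so deleting them leaves a $3$-edge-connected graph. Fix a large $d$. Add and contract circuits of length at most $2d+1$ for as long as possible. If edges remain, we are left with a $3$-edge-connected graph of girth greater than $2d+1$. Its balls of radius $d$ have at least $2^d$ vertices.

Take a maximal set of vertices at pairwise distance greater than $2d$. It has at most $2^{-d}v$ members, and it lies in a tree $T$ with at most $(4d+1)2^{-d}v$ edges. Extend $T$ by breadth-first search to a spanning tree. Every fundamental circuit has at most $4d+1$ edges outside $T$. Choose a fundamental circuit through each edge of $T$, and add their union to the chain. This step has $O(d^22^{-d}v)$ edges. Then add the other fundamental circuits one at a time, each bringing at most $4d+1$ new edges. Choosing $d$ in terms of $\eps$ gives (L2).
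\end{proof}

\subsection{Minor-closed classes}

\begin{lemma}\label{lem:chordless}
Let $G$ be a simple graph in which no cycle has a chord, and let $m$ be its number of vertices of degree at most two. Then $G$ has at most $20m$ vertices.
\end{lemma}

\begin{proof}
A block $B$ with at least three vertices is minimally $2$-connected. So the number $d_B$ of its vertices of degree two in $B$ is at least $\max(3,|B|/3)$ \cite{Dirac,Plummer}. It follows that the block--cutvertex forest has at most $m$ leaves. The amounts by which its degrees exceed two therefore sum to at most $m$. Each vertex counted by $d_B$ is a cutvertex or has degree two in $G$, so $\sum_B(d_B-2)\le2m$. As $|B|\le9(d_B-2)$, these blocks have at most $18m$ vertices. Any other vertex has degree at most two in $G$, or degree at least three in the forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(a)]
The simple graphs of the class have bounded degeneracy \cite{Mader}. So for some $K$, one with $v$ vertices has at most $Kv$ edges and at most $Kv$ nonempty cliques. Fix a large $m$ and then a small $\xi$. Repeated use of the separator theorem \cite{AST} gives a set $S$ of at most $\xi v$ vertices such that the components of $G-S$ have at most $m'=m'(\xi)$ vertices.

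These components have at most $2K|S|$ distinct neighbourhoods in $S$. To see this, contract components to new edges on $S$ for as long as possible. This happens at most $K|S|$ times, and the neighbourhoods of the remaining components are then cliques.

Group components with equal neighbourhoods into bundles $B$ of between $m$ and $m+m'$ vertices. At most $2K\xi mv\le v/2$ vertices are left over. Contracting one component from each bundle gives
\[
\sum_B|N(B)|\le K(v/m+\xi v)\le v/100 .
\]
Let $Y$ be the set of ends of $2(m+m')$-chords. We claim that $|B|\le20(|B\cap Y|+|N(B)|)$ for every bundle. This is clear if $|N(B)|>|B|$. Otherwise take the edges meeting $B$ and remove those that are such chords. No cycle of the remaining graph has a chord, and the vertices of $B\setminus Y$ still have degree at least three. So Lemma~\ref{lem:chordless} gives the claim. Summing over the bundles gives $|Y|\ge v/100$, and Theorem~\ref{thm:graphs} applies.
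\end{proof}

\subsection{Bounded radius and direct powers}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(b)]
Take a breadth-first tree of depth at most $R$, and let $e$ be a non-loop edge outside it. By $3$-edge-connectivity, each tree edge on the fundamental circuit of $e$ lies on another fundamental circuit. The union of one such circuit for each of these tree edges shows that $e$ is a $2R(2R+1)$-chord. At least half of the vertices have degree at most two in the tree, and each of them is an end of such an edge $e$. Now apply Theorem~\ref{thm:graphs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(c)]
Delete the coloops of $M$, and let $e$ be the given element. Then $E(M)\setminus e$ is a cycle whose closure contains $e$. Let $X$ consist of the copies of $e$, and let $W_e$ be the rest of the summand containing $e$. Adding the sets $W_e$ one at a time gives a chain with bounded differences. So the family is locally rich, and Theorem~\ref{thm:main} applies.
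\end{proof}

\section{Limitations of the method and further directions}\label{sec:limits}

The proof gives no usable bound on the exceptional matroids, and the multicomplexes it produces carry no natural bijection with the bases. It also needs the number of elements to be linear in the rank. Long series classes are excluded by (L2), and subdividing every edge destroys (L1). So Theorem~\ref{thm:intro} does not cover all graphs of radius two, or all members of a minor-closed class.

Short circuits enter through Lemma~\ref{lem:room}. They keep $h$ away from Macaulay's bound, and this leaves the spare variables that make random copies nearly disjoint. For graphs of large girth that room can disappear over a linear range of degrees.

\begin{question}
Does Stanley's conjecture hold for all sufficiently large $3$-connected cubic graphs of large girth?
\end{question}

\begin{question}
Does the conclusion of Theorem~\ref{thm:intro}(c) hold for every matroid $M$?
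\end{question}

\end{document}
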